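\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\S{\mathbf{S}}
\def\P{\mathcal{P}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\zero{{\bf 0}}
\def\one{{\bf 1}}
\def\conv{\operatorname{conv}}

\title{Colourful Simplices Around a Deep Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least and the greatest number of colourful simplices
containing a point of $\R^d$, given the sizes of the colours and the
halfspace depth of the point in each. In general position, depth $k$ forces
$k^d(d^2+2k-1)$ simplices, and this is best possible. The case $k=1$ is
Sarrabezolles' bound $d^2+1$, whose extremal configurations we classify by
trees. The lower bound extends, sharply, to any number of colours.
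\end{abstract}

\section{Introduction}\label{se:intro}
The {\it simplicial depth} of a point \cite{Liu90} counts the simplices on a
given finite set that contain it. In the colourful version there are $d+1$
sets, or colours, in $\R^d$, and only simplices with a vertex of every colour
are counted. If the point lies in the convex hull of each colour, the count is
positive by a theorem of B\'ar\'any \cite{Bar82}. Let $\mu(d)$ be its minimum
over such configurations in general position.

The bounds $2d\le\mu(d)\le d^2+1$ were proved in \cite{DHST06}, and quadratic
lower bounds followed in \cite{BM07,ST08}. Deza, Stephen and Xie \cite{DSX11}
obtained $\lceil (d+1)^2/2\rceil$, which was raised in \cite{DMS14}. Finally
Sarrabezolles \cite{Sar15} proved that $\mu(d)=d^2+1$. The maximum count was
found by Adiprasito et al.\ \cite{ABPPPS19}.

These results use only that the point has halfspace depth at least one in each
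colour. We allow arbitrary depths, sizes and numbers of colours. A
{\it configuration of type} $(m,k)$ consists of $n\ge d+1$ families
$\S_1,\dots,\S_n$ of nonzero points of $\R^d$, with repetitions allowed, such
that $|\S_i|=m_i$ and every closed halfspace containing $\zero$ contains at
least $k_i\ge1$ points of $\S_i$. Let $N$ be the number of ways to choose one
point of each colour so that the convex hull contains $\zero$. Every type has
$m_i\ge2k_i$, as a hyperplane through $\zero$ missing $\S_i$ shows.
If the points together with $\zero$ are in general position, then
$m_i\ge 2k_i+d-1$, because a hyperplane through $\zero$ and $d-1$ points can be
tilted to put these points on either side.

\begin{theorem}\label{th:lower}
Every configuration of type $(m,k)$ with $d+1$ colours satisfies
\begin{equation}\label{eq:main}
N\ \ge\ k_1\cdots k_{d+1}\Bigl(\frac{m_1}{k_1}+\dots+\frac{m_{d+1}}{k_{d+1}}-2d\Bigr).
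\end{equation}
More generally, with $n\ge d+1$ colours,
\begin{equation}\label{eq:general}
N\ \ge\ \sum_{\substack{I\subseteq[n]\\|I|\ge d}}\ \prod_{i\in I}k_i
\prod_{i\notin I}(m_i-k_i)\ -\ \binom{n-1}{d-1}k_1\cdots k_n .
\end{equation}
The bounds are attained for every type with all $m_i\ge2k_i$, and in general
position whenever all $m_i\ge 2k_i+d-1$.
\end{theorem}

Taking $k_i=k$ and $m_i=2k+d-1$ in \eqref{eq:main} shows that the minimum in
general position at depth $k$ is $k^d(d^2+2k-1)$. For $k=1$ this gives a new
proof of Sarrabezolles' theorem. For larger depths, the closest earlier bound
we know of is $N\ge \max_i m_i\prod_{j\ne i}k_j$, which can be deduced from the
optimal colourful fractional Helly theorem \cite{BGT21} (see also
\cite{McG26}). The asymptotic one-colour analogue of \eqref{eq:main} is due to
Wagner \cite{Wag03}; we recover it in Section~\ref{se:random}.

Following \cite{ABPPPS19}, a configuration is in {\it relative general
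position} if $\zero$ is not in the convex hull of $d$ points of distinct
colours. The upper bound of that paper is the case $k_i=1$ of our next result.

\begin{theorem}\label{th:upper}
Every configuration of type $(m,k)$ with $d+1$ colours in relative general
position satisfies
$N\le\prod_i k_i+\prod_i(m_i-k_i)$.
The bound is attained in the same ranges as in Theorem~\ref{th:lower}.
\end{theorem}

We also settle the case of equality in the original problem. Take a tree whose
inner nodes are $1,\dots,n$, and identify $\S_i$ with the set of edges at node
$i$. Each leaf determines an element of $\S_1\times\dots\times\S_n$: at every
inner node, choose the edge leading towards that leaf. We call the set of these
elements a {\it tree system}. It has $2+\sum_i(m_i-2)$ members.

\begin{theorem}\label{th:trees}
Let $d\ge2$. Consider $d+1$ colours of $d+1$ points in general position in
$\R^d$, each with $\zero$ in its convex hull. Then $N=d^2+1$ if and only if the
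colourful simplices containing $\zero$ form a tree system. Every tree with
$d+1$ inner nodes, all of degree $d+1$, occurs.
\end{theorem}

Along the way we solve the combinatorial version of the problem, posed in
\cite{DSX11,DMS14}, for all class sizes (Theorem~\ref{th:nu}).

\section{Preliminaries}\label{se:setup}
Positive scaling changes neither $N$ nor the type, so we may take the points to
be unit vectors. A set is {\it colourful} if its points have distinct colours,
and {\it hitting} if its convex hull contains $\zero$. For $J\subseteq[n]$ put
$\S_J=\prod_{j\in J}\S_j$ and $\kappa_J=\prod_{j\in J}k_j$. Let $\Omega_J$ be
the set of hitting elements of $\S_J$, so that $N=|\Omega_{[n]}|$.

A small perturbation creates no new hitting sets. In relative general position
it destroys none, since by Carath\'eodory's theorem a colourful hitting set
then has $\zero$ in the interior of its convex hull. Apply to each colour its
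own generic linear map close to the identity. This preserves the type, so in
proving the inequalities of Theorems~\ref{th:lower} and~\ref{th:upper} we may
assume that {\it every colourful set of $d$ points is linearly independent}.

Fix a vector $u$ outside the span of every colourful set of $d-1$ points. For a
colourful set $\tau$ of $d$ points, let $c(\tau)\in\F_2$ be $1$ if $u$ lies in
the cone generated by $\tau$, and $0$ otherwise. If $|J|=d+1$, the indicator
function $\omega$ of $\Omega_J$ satisfies
\begin{equation}\label{eq:parity}
\omega(\sigma)=\sum_{a\in\sigma}c(\sigma\setminus a)\qquad\text{in }\F_2 .
\end{equation}
Indeed, the solutions of $\sum_{a\in\sigma}\lambda_a a=u$ form a line. Its
nonnegative part is a ray if $\sigma$ is hitting, and a segment or empty
otherwise. The sum in \eqref{eq:parity} counts the endpoints. This is a form of
the Octahedron Lemma \cite{DHST06,BM07}.

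We will bound $|\Omega_J|$ by the dimension of a space of polynomial functions
on it. Take independent indeterminates $t_a$, one for each point $a$, and
$s_{j,1},\dots,s_{j,m_j-2k_j}$ for each colour $j$. Let $K$ be the field of
rational functions in all of these over $\F_2$. For a vector $\ell$ of
nonnegative integers, let $\P_J(\ell)$ be the space of polynomials over $K$ in
the variables $x_j$, $j\in J$, of degree less than $\ell_j$ in each $x_j$.
We evaluate a polynomial at $(a_j)\in\S_J$ by setting $x_j=t_{a_j}$. Put
\[
P_j=\prod_{a\in\S_j}(x_j-t_a),\qquad g_j=\prod_{r=1}^{m_j-2k_j}(x_j-s_{j,r}),
\]
and for a function $\phi\colon\S_J\to K$ put
\[
\Lambda_J(\phi)=\sum_{(a_j)\in\S_J}\frac{\phi((a_j))}{\prod_{j\in J}P_j'(t_{a_j})}.
\]
Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{a\in\S_j}\frac{t_a^{\,r}}{P_j'(t_a)}=
\begin{cases}0&\text{if }0\le r\le m_j-2,\\ 1&\text{if }r=m_j-1.\end{cases}
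\end{equation}
Let $L_j\subseteq K^{\S_j}$ consist of the functions given by polynomials of
degree less than $k_j$. We use the pairing
$\langle\phi,\psi\rangle=\sum\phi\psi$. By \eqref{eq:lagrange} and a dimension
count, $L_j^\perp$ consists of the functions $h/P_j'$ with $\deg h<m_j-k_j$.

Call a function $c\colon\S_J\to\F_2$ {\it nondegenerate} if for every nonzero
$f\in\P_J(k)$ there is a $z\in\bigotimes_{j\in J}L_j^\perp$ with
$\langle z,cf\rangle\ne0$. Our plan is to show that the cone function $c$ is
nondegenerate, and to deduce that the space of polynomial functions on
$\Omega_J$ grows by a definite amount whenever one degree bound is raised.

\section{Proof of Theorem \ref{th:lower}}\label{se:main}

\subsection{Colourful cones detect polynomials}
This is where the halfspace depth is used.

\begin{lemma}\label{le:cones}
If $|J|=d$, the cone function $c$ is nondegenerate on $\S_J$.
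\end{lemma}

\begin{proof}
Let $\delta>0$ be the least distance from $\zero$ to the convex hull of an
element of $\S_J$. Triangulate the boundary of $[-1,1]^d$ by simplices of
diameter less than $\delta$, and let $\Sigma$ be the barycentric subdivision.
Colour the vertices of $\Sigma$ by $J$ so that each facet has one vertex of
every colour. For a vertex $y$ of colour $j$, choose a set $B_y$ of $k_j$
points $a\in\S_j$ with $a\cdot y\ge0$.

A {\it selection} $\alpha$ picks a point $\alpha(y)\in B_y$ for every vertex
$y$. Extend it linearly over the facets. At every point $y$ of $\Sigma$ we have
$\alpha(y)\cdot y>-\delta$, $|\alpha(y)|\ge\delta$ and $|y|\ge1$, so the
segment from $y$ to $\alpha(y)$ avoids $\zero$. Thus $\alpha/|\alpha|$ is
homotopic to the radial projection onto the unit sphere, and has odd degree.
Counting the preimages of $u/|u|$ gives
\begin{equation}\label{eq:degree}
\sum_{\Delta\text{ facet of }\Sigma}c(\alpha(\Delta))=1 .
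\end{equation}

Given a nonzero $f\in\P_J(k)$, choose $\xi\in K^J$ with nonzero coordinates and
$f(\xi)\neq0$. For a vertex $y$ of colour $j$, interpolation on $B_y$ gives a
function $\theta_y\in K^{\S_j}$, supported on $B_y$, with
$\langle\theta_y,h\rangle=h(\xi_j)$ for all $h\in L_j$. Put
\[
z=\sum_{\Delta}\ \bigotimes_{y\in\Delta}\theta_y .
\]
For a fixed colour $j$, the facets fall into pairs that differ only in their
vertices $y,y'$ of colour $j$, and $\theta_y+\theta_{y'}\in L_j^\perp$. As this
holds for each $j$, we get $z\in\bigotimes_jL_j^\perp$.

It remains to show $\langle z,cf\rangle=f(\xi)$, and it suffices to check this
for a monomial $x^r\in\P_J(k)$. For $y$ of colour $j$, the weights
$\tilde\theta_y(a)=\theta_y(a)(t_a/\xi_j)^{r_j}$ sum to $1$. Hence
\[
\langle z,cx^r\rangle
=\xi^r\sum_\Delta\Bigl\langle\bigotimes_{y\in\Delta}\tilde\theta_y,\,c\Bigr\rangle
=\xi^r\sum_\alpha\Bigl(\prod_y\tilde\theta_y(\alpha(y))\Bigr)
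\sum_\Delta c(\alpha(\Delta))=\xi^r ,
\]
where $\alpha$ runs over all selections and $y$ over all vertices of $\Sigma$.
The last equality uses \eqref{eq:degree}.
\end{proof}

\subsection{Squares do not vanish}
The next two lemmas use no geometry. The idea of proving that a quadratic form
in characteristic $2$ has no nontrivial zero, over a field of rational
functions, comes from the work of Papadakis and Petrotou on simplicial spheres
\cite{PP20}; see also \cite{KX23}. Our form admits a direct calculation.

\begin{lemma}\label{le:squares}
If $c\colon\S_J\to\F_2$ is nondegenerate and $f\in\P_J(k)$ is nonzero, then
$\Lambda_J\bigl(cf^2\prod_{j\in J}g_j\bigr)\ne0$.
\end{lemma}

\begin{proof}
The polynomial $Q_j=g_jP_j$ has $2(m_j-k_j)$ independent indeterminates as its
roots. Let $e_{j,r}$ be their $r$th elementary symmetric polynomial. In
characteristic $2$,
\[
Q_j'=\sum_{r=0}^{m_j-k_j-1}e_{j,\,2(m_j-k_j-r)-1}\;x_j^{2r}.
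\]
For $a\in\S_j$ we have $g_j(t_a)/P_j'(t_a)=Q_j'(t_a)/P_j'(t_a)^2$. Since
$c^2=c$ and squaring is additive, it follows that
\[
\Lambda_J\Bigl(cf^2\prod_jg_j\Bigr)=\sum_r E_r\,\Lambda_J(cfx^r)^2,
\qquad E_r=\prod_{j\in J}e_{j,\,2(m_j-k_j-r_j)-1},
\]
where $x^r$ runs over the monomials of $\P_J(m-k)$. Each $E_r$ is a nonempty
sum of distinct squarefree monomials in the indeterminates, and no monomial
occurs in two of the $E_r$. Squarefree monomials are linearly independent over
the subfield of squares of $K$. So the sum vanishes only if every
$\Lambda_J(cfx^r)$ does. By our description of $L_j^\perp$, that would make
$cf$ orthogonal to $\bigotimes_jL_j^\perp$.
\end{proof}

\subsection{Raising one degree}
For $\Omega\subseteq\S_J$, let $\rho(\ell)$ be the dimension of the space of
functions on $\Omega$ given by $\P_J(\ell)$. Clearly $\rho(\ell)\le|\Omega|$.
Write $\one_i$ for the $i$th unit vector.

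\begin{lemma}\label{le:step}
Suppose that the indicator function of $\Omega\subseteq\S_J$ is
$\omega=\sum_{j\in J}c_j$, where $c_j\colon\S_{J\setminus j}\to\F_2$, and that
$c_i$ is nondegenerate. If $0\le\ell_i<m_i$, and $k_j\le\ell_j\le m_j-k_j$ for
all $j\in J\setminus i$, then
\[
\rho(\ell+\one_i)\ge\rho(\ell)+\kappa_{J\setminus i}.
\]
\end{lemma}

\begin{proof}
For $j\ne i$, factor $g_j=g_j^+g_j^-$ with $\deg g_j^+=\ell_j-k_j$ and
$\deg g_j^-=m_j-k_j-\ell_j$. For a nonzero $f\in\P_{J\setminus i}(k)$ put
\[
p=x_i^{\ell_i}f\prod_{j\neq i}g_j^+\in\P_J(\ell+\one_i),\qquad
p^*=x_i^{m_i-1-\ell_i}f\prod_{j\ne i}g_j^- .
\]
As $p$ is linear in $f$ and $\dim\P_{J\setminus i}(k)=\kappa_{J\setminus i}$,
it suffices to show that $p$ agrees on $\Omega$ with no $q\in\P_J(\ell)$.

If a polynomial $h$ has degree at most $m_j-2$ in $x_j$, then
$\Lambda_J(c_jh)=0$: sum first over $\S_j$ and use \eqref{eq:lagrange}. The
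polynomial $qp^*$ satisfies this degree bound for every $j$, so
$\Lambda_J(\omega qp^*)=0$. The polynomial
$pp^*=x_i^{m_i-1}f^2\prod_{j\ne i}g_j$ satisfies it for every $j\ne i$. Hence,
by \eqref{eq:lagrange} and Lemma~\ref{le:squares},
\[
\Lambda_J(\omega pp^*)=\Lambda_J(c_ipp^*)
=\Lambda_{J\setminus i}\Bigl(c_if^2\prod_{j\ne i}g_j\Bigr)\ne0 .
\]
Therefore $\omega p\ne\omega q$.
\end{proof}

\subsection{Adding up the steps}
For $|J|>d$, write $\rho_J$ for the function $\rho$ of $\Omega_J$. For $|J|=d$,
define $\rho_J(\ell)$ to be $\kappa_J$ if $k_j\le\ell_j\le m_j-k_j$ for all
$j\in J$, and $0$ otherwise. We claim that for $|J|>d$, $i\in J$ and
$0\le\ell_i<m_i$,
\begin{equation}\label{eq:rec}
\rho_J(\ell+\one_i)\ge\rho_J(\ell)+\rho_{J\setminus i}(\ell).
\end{equation}
For $|J|=d+1$ this follows from \eqref{eq:parity} and Lemmas~\ref{le:cones}
and~\ref{le:step}. For larger $J$, note that $\Omega_J$ contains
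$\S_i\times\Omega_{J\setminus i}$. Suppose that $f\in\P_{J\setminus i}(\ell)$
and that $x_i^{\ell_i}f$ agrees on $\Omega_J$ with a member of $\P_J(\ell)$.
At each $\tau\in\Omega_{J\setminus i}$ their difference is a polynomial in
$x_i$ of degree at most $\ell_i$ with $m_i$ roots, so $f(\tau)=0$. This proves
\eqref{eq:rec}.

We compare $\rho_J$ with
\[
F_J(\ell)=\sum_{I\subseteq J,\ |I|\ge d}\kappa_I\prod_{j\in J\setminus I}(\ell_j-k_j),
\]
which satisfies \eqref{eq:rec} with equality, and which equals $\kappa_J$ if
$|J|=d$ or $\ell=k$.

First, $\rho_J(\ell)\ge F_J(\ell)$ whenever $k\le\ell\le m-k$. For $|J|=d$ this
holds by definition, and we use induction on $|J|$. Raising one coordinate
$\ell_i$ from $0$ to $k_i$ in \eqref{eq:rec} gives
$\rho_J(k)\ge k_i\rho_{J\setminus i}(k)\ge\kappa_J=F_J(k)$. Now move from $k$
to $\ell$ by unit steps, applying \eqref{eq:rec} each time.

Next, suppose that $\ell_j=m_j$ for exactly $r$ indices $j\in J$, and
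$\ell_j=m_j-k_j$ for the others. Put $\gamma(s,0)=0$ and
$\gamma(s,r)=\binom{r-1}{s}$ for $r\ge1$. We claim that
\[
\rho_J(\ell)\ge F_J(\ell)-\gamma(|J|-d,r)\,\kappa_J .
\]
The case $r=0$ has just been proved, and for $|J|=d$ and $r\ge1$ the right side
is $0$. For $s=|J|-d\ge1$ use induction on $r$. Raising a further coordinate
$\ell_i$ from $m_i-k_i$ to $m_i$ increases $\rho_J$ by at least
$k_i\rho_{J\setminus i}(\ell)$ and $F_J$ by exactly
$k_iF_{J\setminus i}(\ell)$. The claim follows because
$\gamma(s,r)+\gamma(s-1,r)=\gamma(s,r+1)$.

Taking $J=[n]$ and $r=n$ gives
$N\ge F_{[n]}(m)-\binom{n-1}{d-1}\kappa_{[n]}$. This is \eqref{eq:general},
which for $n=d+1$ simplifies to \eqref{eq:main}.

\subsection{Configurations attaining the bound}\label{se:sharp}
We use a symmetric set together with one cluster, in the spirit of the
one-colour examples of \cite{BMN10}. Take $v_0,\dots,v_n\in\R^d$, any $d$ of
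them linearly independent. Let $\S_i$ consist of $k_i$ copies of $v_i$, $k_i$
copies of $-v_i$ and $m_i-2k_i$ copies of $v_0$. This configuration has type
$(m,k)$ and is in relative general position.

For $r$ vectors in general linear position in $\R^d$, exactly
$2\sum_{s\ge d}\binom{r-1}{s}$ of the $2^r$ choices of signs give a hitting set
\cite{Wen62}. Now $F_{[n]}(m)$ counts the elements of $\S_{[n]}$ that use at
least $d$ of the vectors $+v_1,\dots,+v_n$. If $v_0$ is used along with $r$
vectors $\pm v_i$, then $\sum_{s\ge d}\binom rs$ sign choices are hitting,
which is the number with at least $d$ plus signs. If $v_0$ is not used, the
number of hitting sign choices is
$2\sum_{s\ge d}\binom{n-1}{s}=\sum_{s\ge d}\binom ns-\binom{n-1}{d-1}$.
So equality holds in \eqref{eq:general}.

Suppose now that $m_i\ge2k_i+d-1$. We perturb $\S_i$ without losing depth. By
Gale's lemma \cite{Gal56}, there are $2k_i+d-1$ points such that every open
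halfspace bounded by a hyperplane through $\zero$ contains at least $k_i$ of
them. By compactness this property survives small perturbations, so we take the
points in general position. Let $y_1,\dots,y_{d-1}$ be among them. Their span
has exactly $k_i$ of the points on each side; let $w$ be one of these. Choose
$y_1',\dots,y_{d-1}'$ near $v_0$ so that they form a basis with $v_i$, and
apply the linear map $y_r\mapsto\varepsilon y_r'$, $w\mapsto v_i$ with
$\varepsilon>0$ small. After positive scaling, $k_i$ points are near $v_i$,
$k_i$ are near $-v_i$, and $d-1$ are near $v_0$. Add the missing points near
$v_0$, do the same for each colour, and perturb into general position. The type
is $(m,k)$ and $N$ is unchanged. \qed

\section{Proof of Theorem \ref{th:upper}}\label{se:upper}
As in \cite{ABPPPS19} the proof is homological, but we work with coefficients
in the spaces $L_j$ and use no flips. Let $n=d+1$ and $\Omega=\Omega_{[n]}$,
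and let $\S$ be the disjoint union of the colours. For $Y\subseteq\S$ consider
the cochain complex
\[
\K(Y)=\bigotimes_{j=1}^{d+1}\bigl(L_j\longrightarrow K^{Y\cap\S_j}\bigr),
\]
where each factor is the restriction map, placed in degrees $0$ and $1$. In
degree $q$ it has one summand $L_G$ for each colourful $q$-set $G\subseteq Y$,
namely the tensor product of the $L_j$ over the colours missing from $G$. If
$|Y\cap\S_j|\ge k_j$ for all $j$, the restriction maps are injective. The
K\"unneth formula then gives $H^q(\K(Y))=0$ for $q\le d$. It also gives
$\dim H^{d+1}(\K(\S))=\prod_j(m_j-k_j)$.

Triangulate the unit sphere so that each hemisphere $\{y:a\cdot y\ge0\}$,
$a\in\S$, is a subcomplex. For a simplex $\Delta$, let $Y_\Delta$ be the set of
points whose hemisphere contains $\Delta$. Testing at an interior point of
$\Delta$ shows that $|Y_\Delta\cap\S_j|\ge k_j$. So the complexes
$\C_p=\bigoplus_{\dim\Delta=p}\K(Y_\Delta)$ have no cohomology in degrees at
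most $d$.

Summing the restrictions from each simplex to its cofaces gives chain maps
$\C_0\to\dots\to\C_{d-1}$. The part of this sequence indexed by $G$ is the
simplicial cochain complex, with coefficients in $L_G$, of the intersection
$X_G$ of the hemispheres of $G$. If $G$ is empty, $X_G$ is the whole sphere. If
$G\in\Omega$, then $X_G$ is empty. In all other cases some unit vector has
positive inner product with every point of $G$, and $X_G$ contracts to it along
great circles.

Let $\mathcal A$ be the quotient of $\K(\S)$ by the summands with $G\in\Omega$,
which form a copy of $K^\Omega$ in degree $d+1$. We obtain an exact sequence of
complexes
\[
0\to\mathcal A\to\C_0\to\dots\to\C_{d-1}\to\mathcal B\to0 .
\]
The cokernel $\mathcal B$ comes from the reduced top cohomology of the sphere,
and is $\bigotimes_jL_j$ in degree $0$. Split this sequence into $d$ short
exact sequences. The vanishing of the cohomology of the $\C_p$ gives
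$H^d(\mathcal A)\cong H^0(\mathcal B)$, which has dimension $\prod_jk_j$. The
bound now follows from the exact sequence
\[
H^d(\mathcal A)\to K^\Omega\to H^{d+1}(\K(\S)).
\]

For equality, let $v_1,\dots,v_{d+1}$ span $\R^d$ and sum to $\zero$. Let
$\S_i$ consist of $k_i$ copies of $v_i$ and $m_i-k_i$ copies of $-v_i$. A
colourful simplex is hitting exactly when all its signs agree. The perturbation
of Section~\ref{se:sharp} applies, with $-v_i$ in place of $v_0$. \qed

\section{A Combinatorial Generalization}\label{se:comb}
Now let $\S_1,\dots,\S_n$ be abstract sets of sizes $m_i\ge2$, and take all
$k_i=1$. A {\it box} in $\S_J$ is a product of two-element subsets of the
$\S_j$, $j\in J$. A set $\Omega\subseteq\S_{[n]}$ is an {\it octahedral system}
if it meets every box in an even number of elements. It is {\it covering} if
every point occurs in one of its elements. Following \cite{DMS14}, let
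$\nu(m_1,\dots,m_n)$ be the least size of a covering octahedral system. The
hitting simplices in Theorem~\ref{th:trees} form such a system, by
\eqref{eq:parity} and B\'ar\'any's theorem that every point is a vertex of one
of them \cite{Bar82}.

An {\it umbrella} of colour $i$ \cite{Sar15} is a set obtained by fixing all
coordinates but the $i$th. Umbrellas are octahedral, and so are symmetric
differences of octahedral systems. A tree system is covering, and it is the
symmetric difference of $n$ umbrellas: in the $i$th, all other nodes choose the
edge leading towards $i$. Tree systems are the output of the inductive
construction in \cite{DMS14}.

\subsection{Classes of arbitrary sizes}
\begin{theorem}\label{th:nu}
Let $2\le m_1\le\dots\le m_n$, and let $b_p$ be the number of indices $i$ with
$m_i>p$. Then $\nu(m_1,\dots,m_n)$ is the minimum over
$p\in\{1,m_2,\dots,m_n\}$ of
\[
\varphi(p)=2p+\sum_{i:\,m_i>p}(m_i-2)+(m_1-2)\max(p-b_p,0).
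\]
\end{theorem}

For $n\ge2$ classes of size $m$ this equals $\min(n(m-2)+2,\,m^2)$, the upper
bound of \cite{DMS14}. The case $m=n$ is due to Sarrabezolles \cite{Sar15}.

\begin{proof}
Let $\Omega$ be octahedral, with indicator function $\omega$. Fix
$\sigma_0\in\S_{[n]}$. For any $\sigma$, the values of $\omega$ at the $2^n$
vectors obtained by replacing some coordinates of $\sigma$ by those of
$\sigma_0$ sum to zero. Hence $\omega=\sum_jc_j$, with $c_j$ independent of the
$j$th coordinate.

The {\it link} of $a\in\S_i$ is the set of $\tau\in\S_{[n]\setminus i}$ with
$(a,\tau)\in\Omega$. A box in $\S_{[n]\setminus i}$ meets all these links with
the same parity, namely the sum of $c_i$ over the box. Call colour $i$
{\it essential} if this parity is odd for some box. In that case $c_i$ is
nondegenerate: take $z$ to be the indicator function of the box.

Suppose that all colours are essential. Move $\ell$ by unit steps along a path
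\begin{equation}\label{eq:path}
\begin{aligned}
(0,1,\dots,1)\to(1,\dots,1)&\to\dots\to(m_1-1,\dots,m_n-1)\\
&\to(m_1,m_2-1,\dots,m_n-1).
\end{aligned}
\end{equation}
By Lemma~\ref{le:step} every step increases $\rho$, so
$|\Omega|\ge2+\sum_i(m_i-2)$.

If a colour is not essential, its links are octahedral systems on the other
colours. Splitting repeatedly, we partition $\Omega$ into $p$ nonempty pieces.
The $s$th piece is an octahedral system on a nonempty set $I_s$ of colours, all
essential for it, with the other coordinates fixed. Therefore
\begin{equation}\label{eq:pieces}
|\Omega|\ge\sum_{s=1}^p\Bigl(2+\sum_{i\in I_s}(m_i-2)\Bigr).
\end{equation}
If $\Omega$ is covering, each $i$ with $m_i>p$ belongs to some $I_s$. Subject
to this, the least value of the right side is $\varphi(p)$. It is attained by
partitioning those $b_p$ colours among the $I_s$ if $b_p\ge p$, and otherwise
by using them as singletons together with $p-b_p$ copies of $\{1\}$. The
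function $\varphi$ increases while $b_p$ is constant, and
$\varphi(m_1)\ge\varphi(1)$ unless $m_1=m_2$. This proves the lower bound.

A tree system attains $\varphi(1)$. For $p=m_j$ with $j\ge2$, choose the $I_s$
as above; none contains $j$. Put a tree system on each $I_s$. Fix the other
coordinates so that the pieces use distinct points of $\S_j$, and together use
all points of each colour outside $\bigcup_sI_s$. This is possible because
those colours have at most $p$ points. The union of the pieces is a covering
octahedral system of size $\varphi(p)$.
\end{proof}

Read as the minimum of \eqref{eq:pieces}, the formula shows that $\nu$ is
nondecreasing in each $m_i$, which answers a question in \cite{DMS14}.

\subsection{Minimal systems are tree systems}
We prove the first assertion of Theorem~\ref{th:trees}. Let $n=d+1\ge3$ and
$m_i=n$. A tree system has $n(n-2)+2=d^2+1$ elements. Conversely, let $\Omega$
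be any covering octahedral system of this size. Every colour is essential, since
otherwise its $n$ links would each have at least $n$ elements by
\eqref{eq:pieces}. Hence each step of any path \eqref{eq:path} increases $\rho$
by exactly $1$.

In particular, for $i\ne j$ we have $\rho((1,\dots,1)+\one_i+\one_j)=3$. So
some nonzero polynomial $h_0+h_1x_i+h_2x_j+h_3x_ix_j$ vanishes on $\Omega$. If
$h_0h_3\ne h_1h_2$, the pairs of points of colours $i$ and $j$ that occur
together in $\Omega$ form a perfect matching. As $i$ is essential, some box
meets the link of every point of $\S_i$. Its side in $\S_j$ would then contain
all $n\ge3$ points, which is impossible. So the polynomial is a product of a
polynomial in $x_i$ and one in $x_j$. Thus there are points $a_{ij}\in\S_i$ and
$a_{ji}\in\S_j$ such that every element of $\Omega$ uses at least one of them.

Choose $a_i\in\S_i$ different from the $n-1$ points $a_{ij}$. Let $U_i$ be the
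umbrella of colour $i$ whose other coordinates are the $a_{ji}$. Exactly one
element of $\Omega$ uses $a_i$, and it lies in $U_i$. No $U_j$ with $j\ne i$
uses $a_i$. So $\Omega\triangle U_1\triangle\cdots\triangle U_n$ is an
octahedral system that uses none of the $a_i$. It is empty, because any element
of it would be the only one in the box that it spans with $(a_1,\dots,a_n)$.
Hence $\Omega=U_1\triangle\cdots\triangle U_n$.

Join each $U_i$ to those of its elements that lie in $r\ge2$ of the umbrellas.
This bipartite graph is a forest: passing through $U_i$ changes the $i$th
coordinate, and no other umbrella can change it back. So $\sum(r-1)\le n-1$,
where the sum is over the shared elements. Therefore
\[
|\Omega|=n^2-\sum2\lfloor r/2\rfloor\ge n^2-2(n-1),
\]
with equality only if the forest is connected and every $r$ equals $2$. Regard
the umbrellas as inner nodes, the shared elements as edges between them, and
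the other elements as edges to leaves. Since only $U_i$ changes the $i$th
coordinate, $\Omega$ is the system of this tree.

\subsection{Every tree occurs}
Let $T$ be a tree with $d+1$ inner nodes, each of degree at least $2$. By
induction on $d$, we realize its system as the set of hitting simplices of
families $\S_j\subset\R^d$ in relative general position, where each $\S_j$ has
a linear dependence $q_j$ with all coefficients positive. For $d=0$ all points
are zero and there is nothing to prove.

For $d\ge1$, take an inner node $w_0$ with only one inner neighbour, and delete
its leaves. In the resulting tree $w_0$ is a leaf. Realize this tree in
$\R^{d-1}$, and let $\lambda_w$ be the positive dependence on the simplex of
the leaf $w$. We view the $\lambda_w$ and $q_j$ as functions on the set of all
points.

Suppose that $\sum_w\beta_w\lambda_w=\sum_j\gamma_jq_j$. We claim that all the
$\beta_w$ have the same sign, counting $0$ as a sign. Evaluating at the point
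of colour $j$ given by an edge $e$ shows that $\gamma_j$ is a positive
combination of the $\beta_w$ over the leaves beyond $e$. By induction on the
size of the branch beyond $e$, all these $\beta_w$ have the sign of $\gamma_j$.
This proves the claim.

By Gordan's theorem of the alternative, there is therefore a function $\eta$,
orthogonal to all the $q_j$, with $\langle\eta,\lambda_{w_0}\rangle>0$ and
$\langle\eta,\lambda_w\rangle<0$ for $w\ne w_0$. Lift each point $a$ to
$(a,\eta(a))\in\R^d$. The $q_j$ remain dependences. For the new colour $w_0$,
represent its inner edge by $(\zero,1)$ and its leaf edges by $(\zero,-1)$. A
colourful set is now hitting exactly when it consists of the simplex of $w_0$
and a copy of $(\zero,-1)$, or of the simplex of another leaf and $(\zero,1)$.
This realizes $T$ in relative general position.

Finally, suppose that all inner nodes have degree $d+1$. Perturb the points
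generically, subject to the dependences $q_j$. Then any $d$ points are linearly
independent, and $\zero$ is interior to each $\conv(\S_j)$. A further small
perturbation gives general position. This completes the proof of
Theorem~\ref{th:trees}. \qed

\section{Random Points}\label{se:random}
We close with the probabilistic form of Theorem~\ref{th:lower}.

\begin{corollary}
Let $X_1,\dots,X_n$, $n\ge d+1$, be independent and almost surely nonzero
random points of $\R^d$. Suppose that $X_i$ lies in each closed halfspace
containing $\zero$ with probability at least $\alpha_i>0$. Then
\[
\Pr\bigl(\zero\in\conv(X_1,\dots,X_n)\bigr)\ge
\sum_{|I|\ge d}\ \prod_{i\in I}\alpha_i\prod_{i\notin I}(1-\alpha_i)
-\binom{n-1}{d-1}\alpha_1\cdots\alpha_n ,
\]
and this is sharp for all $\alpha_i\in(0,\frac12]$.
\end{corollary}

\begin{proof}
Let $\S_i$ consist of $M$ independent samples of $X_i$. The probability in
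question is the expectation of $N/M^n$. Fix a small $\varepsilon>0$. By the
uniform law of large numbers for halfspaces \cite{VC71}, with probability
tending to $1$ we may take $k_i=\lceil(\alpha_i-\varepsilon)M\rceil$ in
\eqref{eq:general}. Let $M\to\infty$ and then $\varepsilon\to0$. The count in
Section~\ref{se:sharp} gives equality when $X_i$ equals each of $\pm v_i$ with
probability $\alpha_i$, and $v_0$ otherwise.
\end{proof}

When all $\alpha_i=\frac12$, the right side is the value in Wendel's theorem
\cite{Wen62}. For $n=d+1$ identically distributed points it is Wagner's bound
$(d+1)\alpha^d-2d\alpha^{d+1}$ \cite{Wag03}. Estimates for larger identically
distributed samples appear in \cite{HLO23}. We have not determined the maximum
of $N$ for more than $d+1$ colours.

\end{document}
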